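\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,mathpazo,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Obviously strategy-proof allotment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all efficient and obviously strategy-proof (OSP) rules for agents with single-peaked preferences over their own amounts. The result holds for any number of agents and any compact convex set of feasible allotments, so it covers the division of a non-disposable commodity, voting on a line, and rationing on networks. Since there is a continuum of preferences, OSP is required on every finite subdomain. The rules we obtain are ``clock'' rules. They give each agent a guarantee, move it continuously toward his peak while keeping all guarantees jointly feasible, and dismiss an unsatisfied agent only when no further progress is possible for him. No other axiom is imposed. As a consequence, efficiency, OSP, and fairness are compatible in every such problem. We also characterize the efficient and OSP rules for dividing indivisible units.
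\end{abstract}

\section{Introduction}

Suppose that a group has to share a workload, or some other commodity that cannot be thrown away. Each member has an ideal amount, his peak, and is worse off the further he is pushed from it in either direction. An allotment rule turns reported preferences into shares. We ask which efficient rules make honest reporting \emph{evidently} optimal to agents with a limited ability to reason about contingencies.

If agents reason perfectly, the relevant property is strategy-proofness. Together with efficiency and symmetry, it leads to the uniform rule \citep{S91,C94}. With replacement monotonicity in place of symmetry, it leads to the sequential allotment rules \citep{BJN97}. Limited reasoning has been modeled in two opposite ways. An agent may overlook a profitable lie, which motivates the weaker property of not obvious manipulability, or NOM \citep{TM20}. He may also fail to see that a lie is unprofitable, which motivates the stronger property of obvious strategy-proofness, or OSP \citep{L17}.

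\citet{AB23} take the first route. They show that own-peak-onliness, efficiency, NOM, and an equal division guarantee characterize the ``simple'' rules, under which every agent ends up between equal division and his peak. On the second route, \citet{AMN23} prove that sequential allotment rules are OSP when the commodity comes in indivisible units. That is a sufficient condition. We know of no description of all efficient and OSP allotment rules.

We give such a description, and we do so in the wider model of \citet{M17}, where feasible allotments form a convex set, which we take to be compact. The rules involved, called ``clock'' rules, work as follows. A planner addresses the agents one at a time and offers each a guaranteed amount. The agent takes it, asks for more, or asks for less. Between offers, the planner moves the outstanding guarantees continuously in the requested directions, and an agent leaves when his guarantee reaches his peak. The planner faces two restrictions. Guarantees must remain jointly feasible, and an unsatisfied agent can be dismissed only if no feasible allotment that respects all guarantees would move him further. Everything else is free and may depend on the history. The planner never reaches a dead end.

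Our main result, Theorem \ref{main}, states that a rule is efficient and OSP if and only if it is a clock rule. We assume neither non-bossiness, nor continuity, nor any fairness or peaks-only condition. As amounts are divisible, we require implementability in Li's sense on every finite set of preferences (Remark \ref{why} explains why). The finite games for different sets need bear no relation to one another. The theorem shows that they can all be replaced by a single procedure with at most $2n$ steps.

The proof has two main ingredients. The first is that efficiency and OSP imply own-peak-onliness for every convex feasible set (Lemma \ref{peak}). In the division problem this follows from same-sidedness, but that property fails for general feasible sets. \citet{Ch26} illustrates the resulting difficulty: his characterization of symmetric strategy-proof rules under symmetric convex constraints dispenses with own-peak-onliness for up to six agents. The second ingredient is a compactness argument that extracts a continuous path of guarantees from the finite games (Lemma \ref{step}).

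Several consequences follow. We identify exactly which simple rules are OSP (Corollary \ref{endow}). We show that sequential allotment rules for a divisible commodity are clock rules (Proposition \ref{seq}), by a short argument that also gives the theorem of \citet{AMN23}. We prove that every compact convex problem has an efficient, fair, and OSP rule (Proposition \ref{fair}). This is a counterpart for OSP of the possibility theorem that \citet{M17} proves for group strategy-proofness. Finally, we characterize the efficient and OSP rules for indivisible units, where the domain is finite and Li's definition applies as it stands (Theorem \ref{units}).

Earlier characterizations of OSP concern binary allocation with transfers \citep{L17}, rich domains without transfers \citep{PT23}, and single-peaked voting \citep{BG17,AMN20}. The voting results are the closest to ours; in our terms they treat a discrete version of one feasible set, the diagonal. The idea of adjusting guaranteed amounts comes from \citet{BJN97} and \citet{AMN23}, and that of personal clocks from \citet{L17}. We test for OSP with a criterion due to \citet{GL21}.

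Section \ref{prelim} sets up the model. Section \ref{osp} defines clock rules and proves the main theorem. Section \ref{further} derives its consequences, and Section \ref{indiv} deals with indivisible units. Section \ref{final} concludes.

\section{Preliminaries}\label{prelim}

\subsection{Model}

Fix a set of agents $N=\{1,\dots,n\}$, with $n\geq 2$, and a number $\Omega>0$. Agent $i$ has a complete, transitive, and continuous preference $R_i$ over amounts in $[0,\Omega]$, with strict part $P_i$. It is \textbf{single-peaked}: there is a \textbf{peak} $p(R_i)$ such that $xP_iy$ whenever $y<x\leq p(R_i)$ or $p(R_i)\leq x<y$. Let $\SP$ be the set of these preferences. We write $p_i$ for $p(R_i)$ when no confusion can arise. The word ``between'' includes the endpoints unless we say ``strictly''.

The \textbf{feasible allotments} form a nonempty, compact, and convex set $X\subseteq[0,\Omega]^n$.\footnote{The common interval is a normalization, since each agent's amounts can be rescaled.} A \textbf{rule} is a function $\varphi:\SP^n\to X$. In the \textbf{division problem}, $X=\{x\in[0,\Omega]^n:\sum_j x_j=\Omega\}$. In the \textbf{voting problem}, $X=\{x\in[0,\Omega]^n:x_1=\dots=x_n\}$. Flows between suppliers and demanders in a network \citep{BIMS12} give further examples. We use the following properties.

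\medskip\noindent\textbf{Efficiency:} There are no $R\in\SP^n$ and $x\in X$ such that $x_iR_i\varphi_i(R)$ for all $i$, with strict preference for some $i$.

\medskip\noindent\textbf{Strategy-proofness:} $\varphi_i(R)\,R_i\,\varphi_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'$.

\medskip\noindent\textbf{Own-peak-onliness:} $\varphi_i(R)=\varphi_i(R_i',R_{-i})$ whenever $p(R_i)=p(R_i')$.

\medskip\noindent\textbf{Endowments guarantee} (for a given $\omega\in X$)\textbf{:} $\varphi_i(R)=\omega_i$ whenever $p(R_i)=\omega_i$.

\medskip\noindent In the division problem with $\omega_i=\Omega/n$ for all $i$, the last property is the \textbf{equal division guarantee}. In that problem, the \textbf{uniform rule} assigns $\min\{p_i,\lambda\}$ to agent $i$ if $\sum_jp_j\geq\Omega$ and $\max\{p_i,\lambda\}$ otherwise, where $\lambda$ makes the allotment feasible.

\begin{remark}[\citealp{S91}]\label{sides}
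In the division problem, efficiency is equivalent to \textbf{same-sidedness}: nobody gets more than his peak if $\sum_jp_j\geq\Omega$, and nobody gets less if $\sum_jp_j\leq\Omega$. Two preferences with the same peak therefore obtain amounts on the same side of it, which they rank in the same way. Hence, in this problem, efficiency and strategy-proofness imply own-peak-onliness.
\end{remark}

There is only one preference with peak $0$ and only one with peak $\Omega$. Let $a_i(R_{-i})$ and $b_i(R_{-i})$, respectively, be the amounts that agent $i$ obtains by reporting them against $R_{-i}$. The next fact is standard \citep{M80,S91}.

\begin{lemma}\label{median}
If $\varphi$ is strategy-proof and own-peak-only, then $a_i(R_{-i})\leq b_i(R_{-i})$ and
\[
\varphi_i(R)=\operatorname{med}\{a_i(R_{-i}),\,p(R_i),\,b_i(R_{-i})\}.
\]
\end{lemma}
\begin{proof}
Fix $R_{-i}$ and drop it from the notation. Strategy-proofness for the two extreme preferences gives $a_i\leq\varphi_i(R)\leq b_i$. Both bounds are attainable, so the formula holds if $p_i\leq a_i$ or $p_i\geq b_i$. Let $a_i<p_i<b_i$. If $\varphi_i(R)<p_i$, a preference with peak $p_i$ that ranks $b_i$ above $\varphi_i(R)$ obtains $\varphi_i(R)$ and gains by lying. The case $\varphi_i(R)>p_i$ is symmetric.
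\end{proof}

\subsection{Obvious strategy-proofness}

A \textbf{box} is a product $\cT=\prod_jT_j$ of nonempty subsets of $\SP$. Given a rule $\varphi$, preference $R_i\in T_i$ \textbf{obtains $x$ in $\cT$} if $x=\varphi_i(R_i,R_{-i})$ for some $R_{-i}\in\cT_{-i}$. Two preferences in $T_i$ are \textbf{linked in $\cT$} if one of them strictly prefers an amount that the other obtains in $\cT$ to an amount that it obtains in $\cT$ itself. An \textbf{obvious question} to agent $i$ at $\cT$ is a partition of $T_i$ into two or more cells such that no preferences in different cells are linked. Thus the worst consequence of naming the true cell is at least as good as the best consequence of naming another.

\begin{definition}\label{defosp}
Rule $\varphi$ is \textbf{OSP on a finite box $\cT$} if there is a finite tree of boxes with root $\cT$ such that $\varphi$ is constant on each leaf, and the children of every other node correspond to the cells of an obvious question at that node. Rule $\varphi$ is \textbf{obviously strategy-proof (OSP)} if it is OSP on every finite box.
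\end{definition}

By the revelation principle for obvious dominance \citep{BG17,AG18,Mac20}, the first condition holds exactly when some extensive game implements the restriction of $\varphi$ to $\cT$ in obviously dominant strategies, in the sense of \citet{L17}. Our proofs use only Definition \ref{defosp}.

\begin{remark}\label{why}
One could instead demand a single tree for the whole domain, in which every profile reaches a leaf after finitely many questions. Such a tree restricts to each finite box, so our necessary conditions apply to this notion too. But it excludes the uniform rule, merely because a clock cannot visit a continuum of amounts one by one. Consider the box where $p_1>\Omega/n>p_2$ and every other agent has a fixed preference with peak $\Omega/n$. Agent 1 gets $\Omega/n+\min\{p_1-\Omega/n,\,\Omega/n-p_2\}$. Each of his preferences obtains amounts above $\Omega/n$ and arbitrarily close to it, so any two are linked. The same goes for agent 2, and no obvious question splits this box.
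\end{remark}

\begin{proposition}[\citealp{GL21}]\label{test}
A rule is OSP if and only if there is an obvious question at every finite box with more than one profile.
\end{proposition}
\begin{proof}
($\Longrightarrow$) If the rule is constant on the box, no preferences are linked. Otherwise, take the question at the root of the tree. ($\Longleftarrow$) Keep asking obvious questions until only singletons remain.
\end{proof}

Applying this test to boxes with two profiles shows that OSP rules are strategy-proof. The next lemma supplies the questions we will need.

\begin{lemma}\label{ask}
Let $\cT$ be a finite box with $|T_i|\geq2$. There is an obvious question to $i$ at $\cT$ if either
\begin{enumerate}[(i)]
\item $\varphi_i$ is constant on $\cT$, or
\item there is $t$ between the lowest and the highest peak in $T_i$ such that $\varphi_i(R)$ is between $t$ and $p(R_i)$ for each $R\in\cT$.
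\end{enumerate}
\end{lemma}
\begin{proof}
Under (i), any partition works. Under (ii), each preference finds what it obtains at least as good as $t$. If some preference has peak $t$, it always obtains $t$, and we separate it from the rest. Otherwise, we separate peaks below $t$ from peaks above $t$. Each preference finds $t$ at least as good as any amount obtained in the other cell.
\end{proof}

\section{OSP rules}\label{osp}

Subsection \ref{gap} shows that OSP is a real restriction even among strategy-proof simple rules. Subsection \ref{clocks} introduces clock rules, Subsection \ref{char} characterizes them, and Subsection \ref{indep} checks that each hypothesis is needed.

\subsection{A simple rule that is not OSP}\label{gap}

In the division problem, the \textbf{simple} rules of \citet{AB23} are the own-peak-only and efficient rules that give every agent an amount between $\Omega/n$ and his peak.

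\begin{proposition}\label{negative}
There is a simple and strategy-proof rule that is not OSP.
\end{proposition}
\begin{proof}
Let $n=3$ and $\Omega=6$. Rule $\psi$ agrees with the uniform rule unless $\sum_jp_j\geq6$ and $p_3<2$. In that case $\psi_3(R)=p_3$ and, for $\{i,j\}=\{1,2\}$,
\[
\psi_i(R)=\min\{p_i,\max\{g_i,\,6-p_3-p_j\}\},\qquad
(g_1,g_2)=\begin{cases}(4-p_3,\,2)&\text{if }p_3\geq1,\\(2,\,4-p_3)&\text{if }p_3<1.\end{cases}
\]
Since $g_1+g_2=6-p_3$ and $g_1,g_2\geq2$, the rule is feasible and simple. Agent 3 always gets his uniform amount. For $i\in\{1,2\}$, only the upper bound $b_i$ in the median formula of the uniform rule has changed, and it is still independent of $R_i$. So $\psi$ is strategy-proof.

Take a box with peaks $\{9/4,6\}$ for agents 1 and 2 and peaks $\{0,1\}$ for agent 3. Identify profiles with peaks. Agent 1 gets $2$ at $(6,6,0)$ and $9/4$ at $(9/4,6,1)$. Agent 2 gets $2$ at $(6,6,1)$ and $9/4$ at $(6,9/4,0)$. Agent 3 gets $3/2$ at $(9/4,9/4,0)$ and $1$ at $(6,6,1)$. Each agent's two preferences are linked, so there is no obvious question.
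\end{proof}

Rule $\psi$ takes back part of agent 1's entitlement when agent 3 releases more of the commodity. The rules defined next never retract what they have promised.

\subsection{Clock rules: definition and examples}\label{clocks}

A \textbf{state} $\sigma$ consists of:
\begin{itemize}
\item a partition of $N$ into possibly empty sets $W$, $M$, $L$, and $F$, whose members are \textbf{waiting}, asking for \textbf{more}, asking for \textbf{less}, and \textbf{finished};
\item a vector of \textbf{guarantees} $z\in[0,\Omega]^{N\setminus W}$;
\item a reported preference for each finished agent.
\end{itemize}
The state is \textbf{initial} if $W=N$ and \textbf{final} if $F=N$. We write $\sigma[z']$ for the state obtained by replacing $z$ with $z'$. Agents in $M\cup L$ are \textbf{active}. For an active agent $i$, amount $x$ is \textbf{ahead of} amount $y$ if $i\in M$ and $x\geq y$, or if $i\in L$ and $x\leq y$. It is \textbf{strictly ahead} if, in addition, $x\neq y$.

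Let $B(\sigma)$ be the set of profiles in which finished agents have their reported preferences and each active agent's peak is strictly ahead of his guarantee. The allotments that respect the guarantees form the compact convex set
\[
Y(\sigma)=\{x\in X:\ x_j=z_j\text{ for }j\in F,\ \ x_j\geq z_j\text{ for }j\in M,\ \ x_j\leq z_j\text{ for }j\in L\}.
\]
Vector $z$, and with it state $\sigma$, is \textbf{feasible} if some $x\in X$ coincides with $z$ on $N\setminus W$. An active agent $i$ is \textbf{stuck} at $\sigma$ if $x_i=z_i$ for all $x\in Y(\sigma)$.

\begin{definition}\label{defstep}
A \textbf{step} at a non-final state $\sigma$ consists of a path and an action. The \textbf{path} is a continuous function $\gamma$ from $[0,1]$ to feasible guarantee vectors, with $\gamma(0)=z$, such that $\gamma_j$ is nondecreasing for $j\in M$, nonincreasing for $j\in L$, and constant for $j\in F$. The \textbf{action} is either
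\begin{enumerate}[(i)]
\item an \textbf{offer} of an amount $t$ to an agent $i\in W$, such that $\gamma(1)$ extended by $z_i=t$ is feasible, or
\item the \textbf{dismissal} of an active agent who is stuck at $\sigma[\gamma(1)]$.
\end{enumerate}
\end{definition}

The path may be constant. At a profile $R\in B(\sigma)$, the step produces a \textbf{successor} state as follows. If $\gamma_j(\tau)=p_j$ for some active $j$ and some $\tau$, the path is \textbf{interrupted} at the first such time. The guarantees become $\gamma(\tau)$, all active agents whose peaks are reached at $\tau$ finish, and the action is skipped. Otherwise, the guarantees become $\gamma(1)$ and the action is carried out. An agent $i$ who is offered $t$ gets the guarantee $t$ and joins $F$, $M$, or $L$ according to whether $p_i=t$, $p_i>t$, or $p_i<t$. A dismissed agent finishes at his current guarantee. Every agent reports his preference when he finishes.

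The successor $\sigma'$ is feasible and $R\in B(\sigma')$. Moreover,
\begin{equation}\label{same}
\text{every profile in $B(\sigma')$ lies in $B(\sigma)$ and produces the successor $\sigma'$.}
\end{equation}

\begin{definition}
A \textbf{clock procedure} selects a step at each feasible non-final state. The associated \textbf{clock rule} assigns to $R$ the guarantees of the final state reached by applying these steps at $R$, starting from the initial state.
\end{definition}

Every step lowers $2|W|+|M|+|L|$, so a final state is reached within $2n$ steps. Guarantees move only toward peaks and never pass them. Hence
\begin{equation}\label{kept}
\text{an agent's final amount is between his peak and each guarantee he has held.}
\end{equation}

\begin{remark}\label{free}
A step exists at every feasible non-final state. If $W\neq\emptyset$, use the constant path and any feasible offer. If $W=\emptyset$, follow the segment from $z$ to a maximizer $y$ of $\sum_j|y_j-z_j|$ on $Y(\sigma)$. Every active agent is stuck at $\sigma[y]$ and can be dismissed. Thus steps can be chosen independently across states, with no compatibility condition.
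\end{remark}

\begin{example}
In the division problem, offer $\Omega/n$ to everybody. Then raise the guarantees in $M$ at a common speed and lower those in $L$ at a common speed, holding the total at $\Omega$, until one of the two sets is empty. Dismiss the remaining agents. This is the uniform rule.
\end{example}

\begin{example}\label{adaptive}
In the division problem with $n=3$, offer $0$ to agent 1 and raise his guarantee to his peak. If $p_1<\Omega/2$, serve agent 2 in the same way, as far as the remainder allows, and give the rest to agent 3. If $p_1\geq\Omega/2$, exchange the roles of agents 2 and 3. The order could also depend on the shape of $R_1$, so a clock rule need not be a function of the peaks.
\end{example}

\begin{example}
In the voting problem, feasibility makes all guarantees equal. The first agent addressed pulls the common guarantee toward his peak, and the others are consulted as it passes thresholds that depend on the direction. It stops once someone consulted does not want to go further. These are continuous versions of the dictatorships with safeguards against extremism of \citet{BG17}.
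\end{example}

\subsection{Characterization}\label{char}

We begin with the easier direction.

\begin{theorem}\label{suff}
Every clock rule is efficient and OSP.
\end{theorem}
\begin{proof}
To prove efficiency, suppose that $y\in X$ Pareto dominates $x=\varphi(R)$. If $x_j=p_j$, then $y_j=x_j$. If $x_j\neq p_j$, then $j$ was dismissed and $y_j$ is ahead of $x_j$. Among the agents with $y_i\neq x_i$, let $i$ be the first to be dismissed, and let $\sigma'=\sigma[\gamma(1)]$ be the state at which this happens. For an agent $j$ who is finished at $\sigma'$, $y_j=x_j$ is his guarantee. For an active agent $j$, $y_j$ is ahead of $x_j$, which is ahead of his guarantee by \eqref{kept}. So $y\in Y(\sigma')$. But $y_i\neq x_i=\gamma_i(1)$, although $i$ is stuck at $\sigma'$. This is a contradiction.

To prove OSP, let $\cT$ be a finite box with more than one profile. A final state records all preferences, so the profiles in $\cT$ pass through the same states up to some non-final state $\sigma$, and then do not all have the same successor. Let $\gamma$ be the path at $\sigma$. There are two cases.
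\begin{enumerate}
\item[\textbf{1.}] \textbf{Some profile in $\cT$ interrupts $\gamma$.} Let $\tau$ be the earliest time at which one does. Consider the active agents $i$ for whom $\gamma_i(\tau)$ is the peak of a member of $T_i$. If each of them had $|T_i|=1$, all profiles would have the same successor. So one of them has $|T_i|\geq2$. He holds the guarantee $\gamma_i(\tau)$ at every profile in $\cT$. By \eqref{kept}, Lemma \ref{ask}(ii) applies with $t=\gamma_i(\tau)$.
\item[\textbf{2.}] \textbf{No profile in $\cT$ interrupts $\gamma$.} Let $i$ be the agent named in the action. Since successors differ, $|T_i|\geq2$. If $i$ is dismissed, Lemma \ref{ask}(i) applies. If he is offered $t$, the peaks in $T_i$ cannot all lie strictly on the same side of $t$, so Lemma \ref{ask}(ii) applies.
\end{enumerate}
Proposition \ref{test} completes the proof.
\end{proof}

The converse takes three lemmas. The first one starts from a violation of own-peak-onliness and adds preferences, at finer and finer scales, until no obvious question is left.

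\begin{lemma}\label{peak}
Every efficient and OSP rule is own-peak-only.
\end{lemma}
\begin{proof}
Suppose that $p(R_i)=p(R_i')$, $x=\varphi(R)$, $y=\varphi(R_i',R_{-i})$, and $x_i\neq y_i$. Throughout, $p_j=p(R_j)$. By strategy-proofness, $p_i$ is strictly between $x_i$ and $y_i$. Let $c\in X$ be the point of the segment from $x$ to $y$ with $c_i=p_i$. Let $J=\{j:x_j\neq y_j\}$ and $K=N\setminus J$. Let $\cT^0$ be the box consisting of $R$ and $(R_i',R_{-i})$, and call its preferences \emph{original}.

For $j\in J$, amount $c_j$ is strictly between $x_j$ and $y_j$, and $c_i$ is the peak of both $R_i$ and $R_i'$. By single-peakedness and continuity, there is $\delta>0$ such that:
\begin{enumerate}[(a)]
\item each original preference of each $j\in J$ strictly prefers every amount within $3\delta$ of $c_j$ to some amount that it obtains in $\cT^0$;
\item $2\delta<|p_j-c_j|$ for each $j\in K$ with $p_j\neq c_j$.
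\end{enumerate}
For $j\in K$, let $H_j$ be $[c_j,\Omega]$, $[0,c_j]$, or $\{c_j\}$ according to whether $p_j>c_j$, $p_j<c_j$, or $p_j=c_j$. Call $j\in K$ \emph{protected} in a box if $\varphi_j$ maps the box into $H_j$. All members of $K$ are protected in $\cT^0$. The \emph{test preference} with peak $q$ is the one represented by $w\mapsto-|w-q|$.

\medskip\noindent\textbf{Construction.} We build finite boxes $\cT^0\subseteq\cT^1\subseteq\cdots$. Given $\cT^m$, let $\Pi^m$ be the set of agents protected in it, and put
\[
Z^m=\{w\in X:w_j\in H_j\text{ for all }j\in\Pi^m\},\qquad
\Lambda^m=\{j\in\Pi^m:w_j=c_j\text{ for all }w\in Z^m\}.
\]
The set $Z^m$ is convex and contains $c$. We will choose a point $c^m\in Z^m$ and form $\cT^{m+1}$ by adding, for each $j\in N\setminus\Lambda^m$, the test preference with peak $c^m_j$.

Suppose that $\cT^m$ is the first box in which some $j\in K$ is not protected. Pick $\widehat R^{\,j}\in\cT^m$ with $\varphi_j(\widehat R^{\,j})\notin H_j$. All preferences of $j$ in $\cT^m$ have peaks in $H_j$, so his preference at this profile ranks $c_j$ strictly above what he gets. By continuity and strategy-proofness, there is $\eta_j>0$ such that
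\begin{equation}\label{hole}
\text{no report of $j$ obtains an amount within $\eta_j$ of $c_j$ against $\widehat R^{\,j}_{-j}$.}
\end{equation}
Keep $\widehat R^{\,j}$ and $\eta_j$ fixed from then on.

By averaging points of $Z^m$, find $v\in Z^m$ with $v_j\neq c_j$ for all $j\in\Pi^m\setminus\Lambda^m$. Let $c^m=c+\varepsilon(v-c)$, with $\varepsilon\in(0,1]$ so small that:
\begin{enumerate}
\item[(c)] $|c_j^m-c_j|<\delta$ for all $j\in N$;
\item[(d)] $2|c^m_j-c_j|<\eta_j$ for all $j\in K\setminus\Pi^m$;
\item[(e)] $|c^m_j-c_j|\leq|q-c_j|$ whenever $j\in\Pi^m$ and $q$ is the peak of a test preference added earlier for $j$.
\end{enumerate}
Condition (e) can be met because such a $j$ was protected at all earlier stages, so $q\neq c_j$.

The sets $\Pi^m$ are weakly decreasing. Stop at the first $m$ with $\Pi^{m+1}=\Pi^m$, and let $\cT=\cT^{m+1}$. Then $\varphi(\cT)\subseteq Z^m$. Let $Q\in\cT$ be the profile in which agents in $\Lambda^m$ have their original preferences and every other agent $j$ has the test preference with peak $c_j^m$. Allotments $\varphi(Q)$ and $c^m$ agree on $\Lambda^m$, and $c^m$ gives everybody else his peak. By efficiency,
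\begin{equation}\label{unan}
\varphi(Q)=c^m.
\end{equation}

\noindent\textbf{Contradiction.} By Proposition \ref{test}, there is an obvious question to some agent $j$ at $\cT$. If $j\in\Lambda^m$, then $j\in\Lambda^l$ for all $l\leq m$, because $\Pi^m\subseteq\Pi^l$ and $Z^l\subseteq Z^m$. Then $T_j$ is a singleton, which is impossible. Two cases remain.
\begin{enumerate}
\item[\textbf{1.}] $\boldsymbol{j\in J}$. By (a), (c), and \eqref{unan}, the original preferences lie in the cell of $Q_j$. Another cell therefore contains a test preference, with peak $q$ say. It is not linked to $Q_j$, so it obtains only amounts within $|c_j^m-q|<2\delta$ of $q$, and hence within $3\delta$ of $c_j$. By (a), it is linked to an original preference, a contradiction.

\item[\textbf{2.}] $\boldsymbol{j\in K\setminus\Lambda^m}$. Some test preference $Q_j'$, with peak $q$, lies outside the cell of $R_j$. Since $R_j$ obtains $c_j$, preference $Q_j'$ obtains only amounts between $c_j$ and $2q-c_j$. If $Q_j'$ was added when $j$ was not protected, this contradicts (d) and \eqref{hole}.

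So it was added when $j$ was protected, which gives $q\in H_j\setminus\{c_j\}$ and $p_j\neq c_j$. By (b) and (c), $R_j$ strictly prefers to $c_j$ every other amount between $c_j$ and $2q-c_j$. As the two preferences are not linked, $Q_j'$ obtains only $c_j$ in $\cT$. If $j\notin\Pi^m$, this contradicts \eqref{hole}. If $j\in\Pi^m$, then $c_j^m\neq c_j$, and $c_j^m$ is between $c_j$ and $q$, either by (e) or because $q=c^m_j$. By \eqref{unan}, $Q_j'$ gains by reporting $Q_j$ against $Q_{-j}$. This contradicts strategy-proofness.\qedhere
\end{enumerate}
\end{proof}

Rule $\varphi$ \textbf{honors} $\sigma$ on a set $\cS\subseteq B(\sigma)$ if, for each $R\in\cS$, we have $\varphi_j(R)=z_j$ for every finished $j$, and $\varphi_j(R)$ is between $z_j$ and $p_j$ for every active $j$. A state $\sigma$ is \textbf{honored} if $B(\sigma)\neq\emptyset$ and $\varphi$ honors $\sigma$ on $B(\sigma)$.

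\begin{lemma}\label{one}
Let $\varphi$ be own-peak-only and OSP. Suppose that it honors a non-final state $\sigma$ on a finite box $\cS=\prod_jS_j\subseteq B(\sigma)$, where $S_j$ contains the preference with peak $0$ for each $j\in W$. For active $i$, let $m_i$ be the peak in $S_i$ closest to $z_i$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item for some $i\in W$ and $t\in[0,\Omega]$, $\varphi_i(R)$ is between $t$ and $p_i$ for all $R\in\cS$;
\item for some active $i$, $\varphi_i(R)$ is ahead of $m_i$ for all $R\in\cS$;
\item for some active $i$, $\varphi_i$ takes a constant value $\beta\neq m_i$ on $\cS$, with $\beta$ between $z_i$ and $m_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cS=\{R\}$, take any unfinished agent $i$. If he is waiting, (i) holds with $t=\varphi_i(R)$. If he is active, (ii) or (iii) holds.

Otherwise there is an obvious question at $\cS$ to some agent $i$, who cannot be finished. Suppose that $i\in W$. Choose $R_i'$ outside the cell of the preference with peak $0$. The two are not linked, so for all $R_{-i},R'_{-i}\in\cS_{-i}$,
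\[
a_i(R_{-i})\leq\varphi_i(R_i',R_{-i}')\leq b_i(R'_{-i}).
\]
By Lemma \ref{median}, (i) holds with $t$ equal to the maximum of $a_i$ on $\cS_{-i}$.

Suppose next that $i\in M$; the case $i\in L$ is symmetric. On $\cS$ we have $\varphi_i(R)\leq p_i$, and thus $\varphi_i(R)=\min\{p_i,b_i(R_{-i})\}$. Let $\underline b$ and $\overline b$ be the least and greatest values of $b_i$ on $\cS_{-i}$. Choose $R_i\in S_i$ with peak $m_i$ and $R_i'$ in another cell. Both obtain only amounts of at most $p(R_i')$. They are not linked, so
\[
\underline b\ \geq\ \min\{p(R_i'),\underline b\}\ \geq\ \min\{m_i,\overline b\}.
\]
If $\underline b\geq m_i$, we have (ii). If not, then $\underline b=\overline b<m_i$, and we have (iii).
\end{proof}

\begin{lemma}\label{step}
Let $\varphi$ be efficient and OSP. At each honored non-final state $\sigma$ there is a step all of whose successors are honored.
\end{lemma}
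\begin{proof}
Let $\Gamma$ be the set of functions $\gamma:[0,1]\to[0,\Omega]^{N\setminus W}$ that start at $z$, satisfy the monotonicity conditions of Definition \ref{defstep}, and are $n\Omega$-Lipschitz for the $\ell^1$ norm. By the Arzel\`a--Ascoli theorem, $\Gamma$ is compact in the uniform topology. Let $A$ be the disjoint union of $W\times[0,\Omega]$ and $M\cup L$, regarded as the compact set of candidate offers and dismissals. For now we do not require feasibility, nor that dismissed agents be stuck. Call $(\gamma,\alpha)\in\Gamma\times A$ \emph{sound for} $R\in B(\sigma)$ if:
\begin{enumerate}
\item[(S1)] whenever $R\in B(\sigma[\gamma(\tau)])$, $\varphi_j(R)$ is ahead of $\gamma_j(\tau)$ for every active $j$;
\item[(S2)] if $R\in B(\sigma[\gamma(1)])$, then $\varphi_i(R)$ is between $t$ and $p_i$ when $\alpha$ is the offer $(i,t)$, and $\varphi_i(R)=\gamma_i(1)$ when $\alpha$ dismisses $i$.
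\end{enumerate}

\noindent\textbf{Claim 1: some pair is sound for all $R\in B(\sigma)$.} Membership in $B(\sigma[\gamma(\tau)])$ is given by strict inequalities. So a violation of (S1) or (S2) survives small changes in $(\gamma,\alpha)$, and the pairs that are sound for a given $R$ form a closed set. By compactness, it suffices to find a pair that is sound for finitely many given profiles. Enclose them in a finite box $\cT\subseteq B(\sigma)$ in which every waiting agent has the preference with peak $0$.

Put $z^0=z$ and, given $z^k$, let $\cS^k=\cT\cap B(\sigma[z^k])$. We maintain that $\varphi$ honors $\sigma[z^k]$ on $\cS^k$, as it does for $k=0$. If $\cS^k=\emptyset$, stop and choose any $\alpha$. Otherwise Lemma \ref{one} applies, by Lemma \ref{peak}.
\begin{itemize}
\item In case (i), stop and let $\alpha=(i,t)$.
\item In case (ii), move coordinate $i$ to $m_i$, call the result $z^{k+1}$, and continue. Then $\cS^{k+1}\subsetneq\cS^k$, and $\varphi$ honors $\sigma[z^{k+1}]$ on $\cS^{k+1}$.
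\item In case (iii), move coordinate $i$ to $\beta$, stop, and let $\alpha$ dismiss $i$.
\end{itemize}
The process ends because $\cT$ is finite. It traces a monotone polygonal line of length at most $n\Omega$. Traversing that line at constant speed gives $\gamma\in\Gamma$. If $\gamma(\tau)$ lies on the edge leaving $z^k$, then $\cT\cap B(\sigma[\gamma(\tau)])\subseteq\cS^k$. On $\cS^k$, every active agent's amount is ahead of his coordinate at the end of that edge. This gives (S1) on $\cT$; if there are no edges, (S1) holds because $\sigma$ is honored. The choice of $\alpha$ gives (S2).

\medskip\noindent\textbf{Claim 2: this pair can be taken to be a step.} Whenever $B(\sigma[\gamma(\tau)])\neq\emptyset$, state $\sigma[\gamma(\tau)]$ is honored, by (S1) and the fact that $\sigma$ is. Take profiles in this box whose active peaks tend to the corresponding coordinates of $\gamma(\tau)$. The amounts of the non-waiting agents tend to $\gamma(\tau)$. As $X$ is compact, $\gamma(\tau)$ is feasible.

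Suppose that the box is empty for some $\tau$. Then there is a first time $\bar\tau>0$ at which some $\gamma_i$ reaches $\Omega$ with $i\in M$, or $0$ with $i\in L$. Vector $\gamma(\bar\tau)$ is feasible, being a limit of feasible vectors, and $i$ is stuck there. Make $\gamma$ constant after $\bar\tau$ and let $\alpha$ dismiss $i$. The result is a step and is still sound.

Suppose instead that the box of $\sigma^*=\sigma[\gamma(1)]$ is nonempty. If $\alpha=(i,t)$, repeat the limit argument with $p_i=t$. By (S2), the offer is feasible. If $\alpha$ dismisses $i$, we must show that he is stuck. The convex set $Y(\sigma^*)$ contains $\varphi(B(\sigma^*))$. By averaging, choose $y\in Y(\sigma^*)$ with $y_j$ strictly ahead of $\gamma_j(1)$ for every active $j$ who is not stuck. Choose $R\in B(\sigma^*)$ with $p_j=y_j$ for those agents and for the waiting ones. Allotments $y$ and $\varphi(R)$ agree for finished and stuck agents, so efficiency gives $\varphi(R)=y$. By (S2), $y_i=\gamma_i(1)$. Hence $i$ is stuck.

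\medskip\noindent\textbf{Claim 3: all successors are honored.} By \eqref{same}, it is enough to show that, for each $R\in B(\sigma)$, $\varphi$ honors on $\{R\}$ the successor produced by $R$. Suppose that $R$ interrupts the path at $\tau$. Then $\tau>0$, and $R\in B(\sigma[\gamma(\tau')])$ for all $\tau'<\tau$. By (S1) and continuity, $\varphi_j(R)$ is ahead of $\gamma_j(\tau)$ for each active $j$. Since $\sigma$ is honored, $\varphi_j(R)$ is then between $\gamma_j(\tau)$ and $p_j$. In particular, it equals $\gamma_j(\tau)$ for the agents who finish. If $R$ does not interrupt the path, then $R\in B(\sigma[\gamma(1)])$, and (S1) and (S2) give the conclusion.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every nonempty, compact, and convex $X\subseteq[0,\Omega]^n$, a rule is efficient and OSP if and only if it is a clock rule.
\end{theorem}
\begin{proof}
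($\Longleftarrow$) This is Theorem \ref{suff}.

\noindent($\Longrightarrow$) Let $\varphi$ be efficient and OSP. Select the step of Lemma \ref{step} at each honored non-final state, and an arbitrary step at every other feasible non-final state (Remark \ref{free}). The initial state is honored, and hence so is every state that this procedure reaches. At profile $R$ it reaches a final state $\sigma$ with $R\in B(\sigma)$. Since $\sigma$ is honored, its guarantees equal $\varphi(R)$.
\end{proof}

\subsection{Independence of axioms}\label{indep}

\begin{itemize}
\item In the division problem, always dividing equally is OSP but not efficient.
\item Rule $\psi$ of Proposition \ref{negative} is efficient but not OSP. It also shows that OSP cannot be weakened to strategy-proofness.
\item Convexity cannot be dropped. Let $X=\{(0,0,\dots,0),(\Omega,0,\dots,0)\}$ and let agent 1 choose. This rule is efficient and OSP. It is not own-peak-only, whereas every clock rule is, because a procedure uses only an agent's peak until his amount is fixed.
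\end{itemize}

\section{Further characterizations involving OSP}\label{further}

\subsection{The division problem}

In the division problem dismissals play no role, and Theorem \ref{main} takes a particularly plain form.

\begin{corollary}\label{division}
In the division problem, a rule is efficient and OSP if and only if it is computed by a procedure of the following kind.
\begin{enumerate}[(i)]
\item While someone is waiting, each step is a path followed by an offer. Guarantees add up to at most $\Omega$, and the last waiting agent is offered exactly what is left.
\item Afterwards, while $M$ and $L$ are both nonempty, guarantees follow paths on which they add up to $\Omega$. Each path ends with some guarantee in $L$ at zero, and so is always interrupted.
\item Once nobody is waiting and $M$ or $L$ is empty, everybody receives his guarantee.
\end{enumerate}
\end{corollary}
\begin{proof}
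Guarantees are feasible exactly when their sum is at most $\Omega$, with equality if $W=\emptyset$. Let $\sigma$ be feasible with $B(\sigma)\neq\emptyset$, so that $z_j>0$ for $j\in L$. An agent in $M$ is stuck exactly when $L=\emptyset$ and the guarantees add up to $\Omega$. An agent in $L$ is stuck exactly when $W=M=\emptyset$. In both cases $Y(\sigma)$ is a single allotment, in which waiting agents get zero.

Thus, if a dismissal is carried out while someone is waiting, the rest of the procedure can be replaced by offers of zero followed by (iii). A dismissal that is planned while someone is waiting but never carried out can be replaced by any feasible offer. If $W=\emptyset$ and both $M$ and $L$ are nonempty, some agent is stuck at the end of a path exactly when a guarantee in $L$ has reached zero. If $W=\emptyset$ and one of $M$ and $L$ is empty, then $Y(\sigma)=\{z\}$. So the listed procedures generate exactly the clock rules, and Theorem \ref{main} applies.
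\end{proof}

The sequential allotment rules are the rules for the division problem that satisfy efficiency, strategy-proofness, and the following property \citep{BJN97}.

\medskip\noindent\textbf{Replacement monotonicity:} If $\varphi_i(R_i',R_{-i})\geq\varphi_i(R)$, then $\varphi_j(R_i',R_{-i})\leq\varphi_j(R)$ for all $j\neq i$.

\begin{proposition}\label{seq}
Every sequential allotment rule is OSP, and is therefore a clock rule.
\end{proposition}
\begin{proof}
By Remark \ref{sides}, Lemma \ref{median}, and replacement monotonicity, each agent's amount is nonincreasing in the peaks of the others. Let $\cT$ be a finite box with more than one profile. Let $\underline R,\overline R\in\cT$ give every agent his lowest and his highest peak, respectively. If $|T_j|=1$, then $\varphi_j(\underline R)\geq\varphi_j(\overline R)$. Both allotments add up to $\Omega$, so some $i$ with $|T_i|\geq2$ has $t:=\varphi_i(\underline R)\leq\varphi_i(\overline R)$. For every $R\in\cT$,
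\[
a_i(R_{-i})\leq\varphi_i(\underline R_i,R_{-i})\leq t\leq\varphi_i(\overline R_i,R_{-i})\leq b_i(R_{-i}),
\]
so $\varphi_i(R)$ is between $t$ and $p_i$.

If $p(\underline R_i)\leq t\leq p(\overline R_i)$, Lemma \ref{ask}(ii) applies. If $t<p(\underline R_i)$, then $b_i(\underline R_{-i})=t$, so $t\leq\varphi_i(R)\leq\varphi_i(R_i,\underline R_{-i})\leq t$ on $\cT$. If $t>p(\overline R_i)$, then $a_i(\overline R_{-i})=\varphi_i(\overline R)=t$, so $t\geq\varphi_i(R)\geq\varphi_i(R_i,\overline R_{-i})\geq t$ on $\cT$. In the last two cases Lemma \ref{ask}(i) applies. Proposition \ref{test} and Theorem \ref{main} finish the proof.
\end{proof}

The argument for OSP does not use divisibility, so it also proves the result of \citet{AMN23}. The inclusion in Proposition \ref{seq} is strict. In Example \ref{adaptive} with $p_2=p_3=\Omega$, raising $p_1$ from $0$ to $\Omega/2$ increases the amounts of both agent 1 and agent 3.

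\subsection{Endowments guarantee and fairness}

We return to an arbitrary compact convex $X$ and fix $\omega\in X$.

\begin{corollary}\label{endow}
A rule satisfies efficiency, OSP, and the endowments guarantee if and only if it is given by a clock procedure that offers $\omega_i$ to each agent $i$ before moving any guarantee.
\end{corollary}
\begin{proof}
($\Longleftarrow$) This follows from Theorem \ref{suff} and \eqref{kept}.

\noindent($\Longrightarrow$) By Lemmas \ref{median} and \ref{peak}, the guarantee implies $a_i\leq\omega_i\leq b_i$. So $\varphi_i(R)$ is always between $\omega_i$ and $p_i$. The states reached after these $n$ offers are therefore honored, and we continue as in the proof of Theorem \ref{main}.
\end{proof}

With equal division as $\omega$, this identifies the simple rules that are OSP. Under NOM, the adjustment away from equal division can be any own-peak-only solution of a claims problem \citep{AB23}. Under OSP, it has to be carried out as in parts (ii) and (iii) of Corollary \ref{division}.

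Call agents $i$ and $j$ \textbf{interchangeable} if $\omega_i=\omega_j$ and $X$ is invariant under exchanging coordinates $i$ and $j$. Following \citet{M17}, we rule out envy between such agents.

\medskip\noindent\textbf{Envy-freeness:} $\varphi_i(R)\,R_i\,\varphi_j(R)$ for all $R$ and all interchangeable $i$ and $j$.

\begin{proposition}\label{fair}
For every compact convex $X$ and every $\omega\in X$, some rule satisfies efficiency, OSP, the endowments guarantee, and envy-freeness.
\end{proposition}
\begin{proof}
Offer $\omega_i$ to each $i$. At each later state $\sigma$, follow the segment from $z$ to the maximizer $y$ of $\sum_{j\in M\cup L}\sqrt{|y_j-z_j|}$ on $Y(\sigma)$, and then dismiss an active agent. The maximizer is unique by strict concavity. Also $Y(\sigma[y])=\{y\}$, so the dismissal is allowed and no guarantee moves after it. By Corollary \ref{endow}, only envy-freeness needs checking.

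Let $i$ and $j$ be interchangeable, and suppose that $\varphi_i(R)\neq p_i$. Then $i$ is active as long as guarantees move. If $j$ asks for the same direction as $i$, uniqueness of $y$ keeps their guarantees equal until $j$ finishes. If not, $\varphi_j(R)$ equals $\omega_i$ or lies on the side of $\omega_i$ opposite to $p_i$. In both cases $\varphi_i(R)$ is between $\varphi_j(R)$ and $p_i$.
\end{proof}

\section{OSP with indivisible units}\label{indiv}

Consider now the division problem in which $\Omega$ is a positive integer, allotments are integer vectors, and preferences are single-peaked on $\{0,\dots,\Omega\}$. The domain is finite, so Definition \ref{defosp} amounts to implementation by one finite game. Remark \ref{sides}, Proposition \ref{test}, and Lemmas \ref{median} and \ref{one} hold with the same proofs.

One feature is new. An active agent is known to want at least one whole unit more, or less, than his guarantee. The planner can count on that unit, so guarantees need not be jointly feasible at all times.

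States are as before, with integer guarantees. A \textbf{move} is an offer of an amount to a waiting agent, an offer of $z_i+1$ to some $i\in M$, an offer of $z_i-1$ to some $i\in L$, or the dismissal of an active agent. Offers and dismissals produce successors as in Subsection \ref{clocks}. Let $s$ be the sum of the guarantees. Let $F^+$ and $F^-$ be the sets of finished agents whose peaks are strictly above and strictly below their guarantees, respectively. A state $\sigma$ with $B(\sigma)\neq\emptyset$ is \textbf{viable} if:
\begin{enumerate}
\item[(V1)] $s-|L|\leq\Omega$ and, if $W=\emptyset$, also $s+|M|\geq\Omega$;
\item[(V2)] if $F^+\neq\emptyset$, then $s-\sum_{j\in L}z_j+|M|\geq\Omega$;
\item[(V3)] if $F^-\neq\emptyset$, then $W=M=F^+=\emptyset$.
\end{enumerate}
The initial state is viable. A move at $\sigma$ is \textbf{admissible} if every profile in $B(\sigma)$ produces a viable successor. Again there are no dead ends.

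\begin{lemma}\label{nodead}
There is an admissible move at each viable non-final state.
\end{lemma}
\begin{proof}
There are four cases. In the first three, (V3) is unaffected and the left side of (V2) does not fall, so only (V1) has to be checked.
\begin{enumerate}
\item[\textbf{1.}] $L\neq\emptyset$, and either $W\neq\emptyset$ or $s+|M|>\Omega$. Offer $z_i-1$ to some $i\in L$. Then $s-|L|$ does not rise, and $s+|M|$ falls by one.
\item[\textbf{2.}] $L=\emptyset$ and $W\neq\emptyset$. Offer $\Omega-s$ to a waiting agent. The new sum is $\Omega$.
\end{enumerate}
In the remaining cases $W=\emptyset$, and either $L=\emptyset$ or $s+|M|=\Omega$. Hence $s\leq\Omega$.
\begin{enumerate}
\item[\textbf{3.}] $s<\Omega$. By (V1), there is $i\in M$. Offer him $z_i+1$. The new sum is at most $\Omega$, and $s+|M|$ does not fall.
\item[\textbf{4.}] $s=\Omega$. Exactly one of $M$ and $L$ is nonempty. Dismiss one of its members, which preserves (V1). If it is $M$, then $F^-=\emptyset$ by (V3), and (V2) holds afterwards because $L=\emptyset$. If it is $L$, then $F^+=\emptyset$ by (V2), since guarantees in $L$ are positive. So (V3) holds afterwards.\qedhere
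\end{enumerate}
\end{proof}

A \textbf{unit clock rule} is obtained by selecting an admissible move at each viable non-final state and assigning the final guarantees. The process ends because guarantees move monotonically in a finite set.

\begin{theorem}\label{units}
With indivisible units, a rule is efficient and OSP if and only if it is a unit clock rule.
\end{theorem}
\begin{proof}
($\Longleftarrow$) At a viable final state, $s=\Omega$ by (V1), and one of $F^+$ and $F^-$ is empty by (V3). So the allotment is feasible and same-sided. Property \eqref{kept} still holds. As in Lemma \ref{ask}, each move with more than one successor is then an obvious question, so the procedure is a tree as in Definition \ref{defosp}.

\noindent($\Longrightarrow$) Let $\varphi$ be efficient and OSP. We first check that every honored state $\sigma$ is viable.

Choose a profile in $B(\sigma)$ in which each active peak is one unit ahead of its guarantee. The non-waiting agents receive a total between $s-|L|$ and $s+|M|$, which gives (V1).

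If $F^+\neq\emptyset$, same-sidedness implies that nobody gets more than his peak at any profile in $B(\sigma)$. Taking peak $0$ for agents in $W\cup L$ and peak $z_j+1$ for each $j\in M$ gives (V2).

If $F^-\neq\emptyset$, nobody gets less than his peak at any profile in $B(\sigma)$. So $F^+=\emptyset$. An agent in $W\cup M$ could have peak $\Omega$ and would then receive everything, although members of $F^-$ receive positive amounts. This gives (V3).

Now let $\sigma$ be honored and non-final. By Remark \ref{sides}, Lemma \ref{one} applies to $\cS=B(\sigma)$, where $m_i=z_i\pm1$. In case (i), offer $t$ to $i$. In case (ii), offer him $m_i$. In case (iii), $\beta=z_i$, and we dismiss him. All successors are honored, so the move is admissible. Select these moves at honored states and use Lemma \ref{nodead} elsewhere. As in Theorem \ref{main}, the resulting rule is $\varphi$.
\end{proof}

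\section{Final Remarks}\label{final}

Table \ref{summary} lists our characterizations. They complement the result on NOM from which we started. For a simple rule, it is enough that each agent has one guarantee, fixed in advance. For an OSP rule, each further piece of information about an agent's peak has to be matched by a better guarantee, until his amount is settled. This is a demanding requirement, yet it is compatible with efficiency and fairness under every compact convex constraint.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Th. \ref{main} & Cor. \ref{division} & Cor. \ref{endow} & Th. \ref{units}\\
\hline\hline
Feasible set & convex & division & convex & indivisible units\\ \hline
Efficiency & $+$ & $+$ & $+$ & $+$\\ \hline
OSP & $+$ & $+$ & $+$ & $+$\\ \hline
Endowments guarantee & & & $+$ & \\ \hline
\end{tabular}
\caption{\emph{Characterizations of OSP rules.}}\label{summary}
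\end{table}

Two questions are left open. Our construction of paths uses compactness, whereas \citet{M17} also allows unbounded feasible sets. And we have not described the efficient rules that are strategy-proof without being OSP, a class that is nonempty by Proposition \ref{negative}.

\begin{thebibliography}{99}\small

\bibitem[Arribillaga and Bonifacio(2023)]{AB23} Arribillaga, R. P. and A. G. Bonifacio (2023): ``Not obviously manipulable allotment rules,'' arXiv:2309.06546.

\bibitem[Arribillaga et al.(2020)]{AMN20} Arribillaga, R. P., J. Mass\'o, and A. Neme (2020): ``On obvious strategy-proofness and single-peakedness,'' \emph{Journal of Economic Theory}, 186, 104992.

\bibitem[Arribillaga et al.(2023)]{AMN23} Arribillaga, R. P., J. Mass\'o, and A. Neme (2023): ``All sequential allotment rules are obviously strategy-proof,'' \emph{Theoretical Economics}, 18, 1023--1061.

\bibitem[Ashlagi and Gonczarowski(2018)]{AG18} Ashlagi, I. and Y. A. Gonczarowski (2018): ``Stable matching mechanisms are not obviously strategy-proof,'' \emph{Journal of Economic Theory}, 177, 405--425.

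\bibitem[Bade and Gonczarowski(2017)]{BG17} Bade, S. and Y. A. Gonczarowski (2017): ``Gibbard-Satterthwaite success stories and obvious strategyproofness,'' arXiv:1610.04873.

\bibitem[Barber\`a et al.(1997)]{BJN97} Barber\`a, S., M. O. Jackson, and A. Neme (1997): ``Strategy-proof allotment rules,'' \emph{Games and Economic Behavior}, 18, 1--21.

\bibitem[Bochet et al.(2012)]{BIMS12} Bochet, O., R. \.{I}lk{\i}l{\i}\c{c}, H. Moulin, and J. Sethuraman (2012): ``Balancing supply and demand under bilateral constraints,'' \emph{Theoretical Economics}, 7, 395--423.

\bibitem[Chen(2026)]{Ch26} Chen, S. (2026): ``Individual incentives and uniform gains under symmetric constraints,'' arXiv:2611.12151.

\bibitem[Ching(1994)]{C94} Ching, S. (1994): ``An alternative characterization of the uniform rule,'' \emph{Social Choice and Welfare}, 11, 131--136.

\bibitem[Golowich and Li(2021)]{GL21} Golowich, L. and S. Li (2021): ``On the computational properties of obviously strategy-proof mechanisms,'' arXiv:2101.05149.

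\bibitem[Li(2017)]{L17} Li, S. (2017): ``Obviously strategy-proof mechanisms,'' \emph{American Economic Review}, 107, 3257--3287.

\bibitem[Mackenzie(2020)]{Mac20} Mackenzie, A. (2020): ``A revelation principle for obviously strategy-proof implementation,'' \emph{Games and Economic Behavior}, 124, 512--533.

\bibitem[Moulin(1980)]{M80} Moulin, H. (1980): ``On strategy-proofness and single peakedness,'' \emph{Public Choice}, 35, 437--455.

\bibitem[Moulin(2017)]{M17} Moulin, H. (2017): ``One-dimensional mechanism design,'' \emph{Theoretical Economics}, 12, 587--619.

\bibitem[Pycia and Troyan(2023)]{PT23} Pycia, M. and P. Troyan (2023): ``A theory of simplicity in games and mechanism design,'' \emph{Econometrica}, 91, 1495--1526.

\bibitem[Sprumont(1991)]{S91} Sprumont, Y. (1991): ``The division problem with single-peaked preferences: A characterization of the uniform allocation rule,'' \emph{Econometrica}, 59, 509--519.

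\bibitem[Troyan and Morrill(2020)]{TM20} Troyan, P. and T. Morrill (2020): ``Obvious manipulations,'' \emph{Journal of Economic Theory}, 185, 104970.

\end{thebibliography}
\end{document}
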